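\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\fm{\mathfrak{m}}

\begin{document}

\title[Deleting a negligible set]{On deleting a negligible set from the state space of a right process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and R\"ockner determined which negligible sets can be deleted from a Radon state space without destroying right continuity, the right process property, or quasi-regularity of the semi-Dirichlet form. We give short proofs of these three characterizations in full generality. For right processes, the proof uses only traces of measures and two explicit constructions of excessive functions. We also examine a further assertion of theirs, that a deletable set of potential zero is quasi-polar. We prove it without Ray--Knight compactification when the hitting events of the set are measurable. For arbitrary universally measurable sets we show that it is false under the continuum hypothesis.
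\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Beznea, C\^impean and R\"ockner \cite{BCR22} showed that a strong Feller semigroup need not belong to any c\`adl\`ag Markov process: it suffices to delete the origin from the state space of linear Brownian motion. Li and R\"ockner \cite{LR23} then asked which negligible sets can be deleted without harm. For a process on a Radon space $E$ and a negligible set $N$, with $\tilde E:=E\setminus N$, their answer has three levels.
\begin{itemize}
\item[(1)] The restricted resolvent belongs to a right continuous Markov process on $\tilde E$ if and only if $\tilde E$ is \emph{quasi-absorbing} \cite[Theorem~2.4]{LR23}.
\item[(2)] For a right process, the same condition decides whether the restricted resolvent belongs to a right process. It makes no difference whether $\tilde E$ carries the subspace topology, some \emph{natural topology}, or every natural topology \cite[Theorem~3.3]{LR23}.
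\item[(3)] The semi-Dirichlet form of a sectorial, tight right process remains quasi-regular on $\tilde E$ if and only if $N$ lies in a Borel \emph{inessential} set \cite[Theorem~4.4]{LR23}.
\end{itemize}
The aim of this note is to give simpler proofs of these statements, of which (2) is the central one, with no additional hypotheses. They appear below as Theorems~\ref{THM1}, \ref{THM2} and \ref{THM4}.

Two features of the setting need attention. The first is the change of topology. In \cite{LR23}, as in the appendix of \cite{BCR20}, it is handled by the theorem that a suitably measurable, finely continuous function is right continuous along the paths \cite[(10.18)]{Sh88}. We avoid that theorem. To each open set $O$ we attach one explicit excessive function $v$ with
\[
O\subset\{v<1\}\subset\overline O .
\]
Since excessive functions are right continuous along the paths by the definition of a right process, a countable base finishes the argument. The second feature is that $N$ is only universally measurable, so the process has to be restricted to a possibly non-measurable set of paths. For this \cite{LR23} invokes \cite[(12.30) and (19.9)]{Sh88}. We argue directly, extending excessive functions from $\tilde E$ to $E$ by the value $+\infty$ and regularizing. The resulting proof of (1) and (2) uses neither the strong Markov property nor any debut or section theorem.

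For (3), the proof in \cite{LR23} constructs a second process on a Lusin subset of $\tilde E$, identifies its resolvent, and appeals to (2). None of this is needed, because a nest of compact subsets of $\tilde E$ is already a nest in $E$. The standard description of exceptional sets on $E$ then applies.

There is one statement of \cite{LR23} that we do not recover in full. Theorem~3.4 there asserts that if $N$ has potential zero at \emph{every} point of $E$, then the conditions in (2) are equivalent to $N$ being \emph{quasi-polar}. We prove sufficiency in general. We prove necessity when the hitting events of $N$ are measurable, which covers Borel and nearly optional sets (Theorem~\ref{THM3}). Without such a proviso necessity cannot be proved from the usual axioms of set theory, since Example~\ref{EXA} refutes it under the continuum hypothesis.

Several ingredients are borrowed. Tracing a measure on a set of full outer measure goes back to Doob \cite{Do37}. Our proof of (1) streamlines the one in \cite{LR23}, which extends the comparison of laws in \cite{BCR22}. The function $v$ is built from a penetration time in the sense of Stroock \cite{St67}, and extension by $+\infty$ is a familiar device in potential theory. The iteration that produces an inessential set is of the kind used for \cite[(6.12)]{GS84}. Example~\ref{EXA} is inspired by the transfinite construction of Salisbury \cite{Sa87}. For Borel sets in Lusin spaces, the necessity of polarity was obtained by other means in \cite{BCR22}.

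\section{Deletion of a negligible set under (HD1)}

Our terminology is collected in Appendix~\ref{APP}. Let $E$ be a Radon space. Let $(P_t)$ be a normal Markov transition function on $(E,\cE^u)$ that satisfies (HD1), with resolvent $(U^\alpha)$ and canonical realization
\[
X=(\Omega,\cF^u,\cF^u_t,X_t,\theta_t,\bP^x).
\]
For $N\in\cE^u$ put
\[
\tilde E:=E\setminus N,\qquad
\tilde\Omega:=\{\omega\in\Omega:\omega(t)\in\tilde E\text{ for all }t\geq0\}.
\]
With the subspace topology, $\tilde E$ is a Radon space. Its Borel and universally measurable $\sigma$-algebras are the traces $\tilde\cE$ and $\tilde\cE^u$ of $\cE$ and $\cE^u$.

\begin{definition}
Let $N\in\cE^u$.
\begin{itemize}
\item[(1)] $N$ is \emph{$U$-negligible} if $U^11_N=0$ on $E$, and \emph{weakly $U$-negligible} if $U^11_N=0$ on $\tilde E$.
\item[(2)] $\tilde E$ is \emph{quasi-absorbing} if $\tilde\Omega$ has full $\bP^\mu$-outer measure for each law $\mu$ carried by $\tilde E$.
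\item[(3)] $N$ is \emph{quasi-polar} if $\{X_t\notin N\text{ for all }t>0\}$ has full $\bP^\mu$-outer measure for each law $\mu$ on $E$.
\end{itemize}
\end{definition}

\begin{remark}
A set has full $\bP^\mu$-outer measure exactly when it meets every $\Gamma\in\cF^u$ with $\bP^\mu(\Gamma)>0$. Completing $\cF^u$ does not change this condition, because a set in the completion contains a member of $\cF^u$ of the same measure.
\end{remark}

If $N$ is weakly $U$-negligible, the measures $U^\alpha(x,\cdot)$, $x\in\tilde E$, are carried by $\tilde E$. They form a resolvent $(\tilde U^\alpha)$ on $(\tilde E,\tilde\cE^u)$, called the \emph{restriction} of $(U^\alpha)$.

\begin{theorem}\label{THM1}
Let $N\in\cE^u$ be weakly $U$-negligible, and give $\tilde E$ the subspace topology. Then $(\tilde U^\alpha)$ is the resolvent of a Markov transition function $(\tilde P_t)$ satisfying (HD1) if and only if $\tilde E$ is quasi-absorbing. In that case $(\tilde P_t)$ is the restriction of $(P_t)$ to $\tilde E$.
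\end{theorem}

\begin{proof}
Suppose that $\tilde E$ is quasi-absorbing, and let $\mu$ be a law on $\tilde E$. Every member of $\cF^u$ that misses $\tilde\Omega$ is $\bP^\mu$-null. Hence
\begin{equation}\label{eq:trace}
\tilde\bP^\mu(\Gamma\cap\tilde\Omega):=\bP^\mu(\Gamma),\qquad\Gamma\in\cF^u,
\end{equation}
is a well defined probability measure on $\tilde\Omega$, and restricting a bounded random variable to $\tilde\Omega$ preserves its expectation. The event $\{X_t\in N\}$ misses $\tilde\Omega$, so $P_t(x,N)=0$ for $x\in\tilde E$. Thus $(P_t)$ restricts to a transition function $(\tilde P_t)$ on $\tilde E$ with resolvent $(\tilde U^\alpha)$. The identities
\[
\bP^\mu[f(X_{t+s});\Gamma]=\bP^\mu[P_sf(X_t);\Gamma],\qquad f\in b\cE^u,\ \Gamma\in\cF^u_t,
\]
pass to $\tilde\Omega$. So the coordinate process $\tilde X$ on $\tilde\Omega$ is a realization of $(\tilde P_t)$.

Conversely, let $(\tilde P_t)$ satisfy (HD1) and have resolvent $(\tilde U^\alpha)$. For $x\in\tilde E$ and $f\in C_b(E)$, the functions $t\mapsto P_tf(x)$ and $t\mapsto\tilde P_t(f|_{\tilde E})(x)$ are bounded and right continuous, and they have the same Laplace transform. They are therefore equal. Hence $\tilde P_t(x,\cdot)=P_t(x,\cdot)$ as measures on $\cE$, and so on $\cE^u$. Given a law $\mu$ on $\tilde E$, take a right continuous Markov process in $\tilde E$ with transition function $(\tilde P_t)$ and initial law $\mu$. Its law on $(\Omega,\cF^u)$ is $\bP^\mu$, and all its paths lie in $\tilde\Omega$. So every $\Gamma\in\cF^u$ with $\bP^\mu(\Gamma)>0$ meets $\tilde\Omega$.
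\end{proof}

\section{Deletion of a negligible set for a right process}

Throughout this section we assume, as in \cite[\S3]{LR23}, that the canonical realization $X$ also satisfies (HD2).

\subsection{Weakly $U$-negligible sets}

Excessive functions, and hence the fine topology, can be defined from a resolvent alone; see \eqref{eq:exc}. So the following makes sense before any process on $\tilde E$ is known to exist.

\begin{definition}
Let $N\in\cE^u$ be weakly $U$-negligible. A topology $\sigma$ on $\tilde E$ is \emph{natural} if $(\tilde E,\sigma)$ is a Radon space with Borel $\sigma$-algebra $\tilde\cE$ and $\sigma$ is coarser than the fine topology of $(\tilde U^\alpha)$. A transition function on $\tilde E$ is a \emph{right semigroup relative to $\sigma$} if it has a realization with $\sigma$-right continuous paths that satisfies (HD2).
\end{definition}

The next lemma contains all that we need about topologies.

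\begin{lemma}\label{LM}
Let $Y$, with laws $\bQ^x$, be a realization of a transition function $(Q_t)$ on a Radon space $S$, and suppose that $Y$ satisfies (HD2). Let $\sigma$ be a separable metrizable topology on $S$ with the same Borel sets as the given one. Then $\sigma$ is coarser than the fine topology of $Y$ if and only if $Y$ is a.s.\ $\sigma$-right continuous.
\end{lemma}

\begin{proof}
Each of the two conditions implies the following:
\begin{equation}\label{eq:stay}
\text{if }x\in G\in\sigma,\text{ then }\bQ^x\text{-a.s.\ }Y_t\in G\text{ for all small }t.
\end{equation}
For the second condition this is clear. Under the first, $G$ contains a set $\bigcap_{i\leq n}\{u_i\in I_i\}$ containing $x$, where $u_i$ is $\alpha_i$-excessive and $I_i\subset[0,\infty]$ is open, and (HD2) applies. We now deduce both conditions from \eqref{eq:stay}.

Let $O\in\sigma$ have $\sigma$-closure $\overline O$, and put
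\[
A_t:=\int_0^t1_{S\setminus\overline O}(Y_s)\,ds,\qquad
T:=\inf\{t:A_t>0\},\qquad v(x):=\bQ^x[e^{-T}].
\]
Since $\overline O$ is Borel and $\{T<t\}=\{A_t>0\}$, Fubini's theorem shows that $T$ is measurable. The time
\[
t+T\circ\theta_t=\inf\{s>t:A_s>A_t\}
\]
is at least $T$. It tends to $T$ as $t\downarrow0$, because for $s>T$ we have $A_s>0$, while $A_t\to0$. The Markov property gives $e^{-t}Q_tv(x)=\bQ^x[e^{-t-T\circ\theta_t}]$, so $v$ is $1$-excessive. By \eqref{eq:stay}, $\bQ^x(T>0)=1$ for $x\in O$, and $\bQ^x(T=0)=1$ for $x\notin\overline O$. Therefore
\[
O\subset\{v<1\}\subset\overline O .
\]

Let $v_k$ be the functions obtained in this way from a countable base $(O_k)$ of $\sigma$. If $x\in G\in\sigma$, there is a $k$ with $x\in O_k\subset\overline{O_k}\subset G$, and then $x\in\{v_k<1\}\subset G$. Thus $\sigma$ is coarser than the topology generated by the $v_k$. In particular it is coarser than the fine topology. Moreover, a path is $\sigma$-right continuous as soon as every $v_k$ is right continuous along it, and by (HD2) this holds a.s.
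\end{proof}

We can now prove the central result.

\begin{theorem}\label{THM2}
Let $N\in\cE^u$ be weakly $U$-negligible. The following are equivalent.
\begin{itemize}
\item[(i)] $(\tilde U^\alpha)$ is the resolvent of a right semigroup relative to the subspace topology.
\item[(ii)] $(\tilde U^\alpha)$ is the resolvent of a right semigroup relative to some natural topology.
\item[(iii)] $(\tilde U^\alpha)$ is the resolvent of a right semigroup relative to every natural topology.
\item[(iv)] $\tilde E$ is quasi-absorbing for $X$.
\end{itemize}
Each of these semigroups is the restriction of $(P_t)$ to $\tilde E$.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i)$\Rightarrow$(ii). By Lemma~\ref{LM}, the topology of $E$ is coarser than the fine topology of $X$. By \eqref{eq:exc}, an $\alpha$-excessive function of $(U^\beta)$ restricts to one of $(\tilde U^\beta)$. Hence the subspace topology is natural.

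(ii)$\Rightarrow$(iii). Let $Y$ be a realization as in (ii), and let $\sigma$ be any natural topology. The set of sample points at which $Y$ is $\sigma$-right continuous is stable under the shifts. By Lemma~\ref{LM}, its complement is null for every initial law. Discarding the complement gives a realization of the same semigroup that has $\sigma$-right continuous paths and still satisfies (HD2).

(i)$\Rightarrow$(iv). This is contained in Theorem~\ref{THM1}.

(iv)$\Rightarrow$(i). Let $\tilde X$ be the realization of $(\tilde P_t)$ given by \eqref{eq:trace}. Let $\tilde f$ be $\alpha$-excessive for $(\tilde P_t)$, and put $g:=\tilde f$ on $\tilde E$ and $g:=+\infty$ on $N$. Since $P_t(x,N)=0$ for $x\in\tilde E$, we have $e^{-\alpha t}P_tg\leq g$ on all of $E$. So $e^{-\alpha t}P_tg$ increases, as $t\downarrow0$, to a function $f$ that equals $\tilde f$ on $\tilde E$. By monotone convergence,
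\[
e^{-\alpha s}P_sf=\sup_{t>s}e^{-\alpha t}P_tg\uparrow f\qquad\text{as }s\downarrow0,
\]
so $f$ is $\alpha$-excessive for $(P_t)$. Hence $f(X_t)$ is a.s.\ right continuous, and by \eqref{eq:trace} so is $\tilde f(\tilde X_t)$. This is (HD2) for $\tilde X$.

Finally, the step (ii)$\Rightarrow$(iii) leaves the semigroup unchanged. So each semigroup in the statement satisfies (HD1) in the subspace topology, and Theorem~\ref{THM1} identifies it.
\end{proof}

\subsection{$U$-negligible sets}

If $N$ is $U$-negligible, one can also say something about paths that start in $N$. Write
\[
\Lambda_s:=\{X_t\notin N\text{ for all }t\geq s\},
\]
and let $\cF$ be the intersection of the $\bP^\mu$-completions of $\cF^u$.

\begin{theorem}\label{THM3}
Let $N\in\cE^u$ be $U$-negligible.
\begin{itemize}
\item[(1)] If $N$ is quasi-polar, then (i)--(iv) of Theorem~\ref{THM2} hold.
\item[(2)] If (i)--(iv) hold, then $\Lambda_s$ has full $\bP^\mu$-outer measure for each $s>0$ and each law $\mu$ on $E$.
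\item[(3)] Suppose that $\Lambda_s\in\cF$ for all $s>0$, as is the case when $N$ is Borel or nearly optional. Then (i)--(iv) hold if and only if $N$ is quasi-polar.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\mu$ be carried by $\tilde E$ and let $\bP^\mu(\Gamma)>0$. Then $\Gamma\cap\{X_0\in\tilde E\}$ has positive measure, so it contains a path avoiding $N$ at all positive times. That path lies in $\tilde\Omega$, which proves (iv).

(2) Since $\mu U^1(N)=0$, there is an $r\in(0,s)$ with $\mu P_r(N)=0$. Let $\omega*\omega'$ be the path equal to $\omega(t)$ for $t<r$ and to $\omega'(t-r)$ for $t\geq r$. The Markov property at time $r$ says that, for $\Gamma\in\cF^u$,
\[
\bP^\mu(\Gamma)=\int\bP^\mu(d\omega)\,\bP^{\omega(r)}\{\omega':\omega*\omega'\in\Gamma\}.
\]
If $\bP^\mu(\Gamma)>0$, the integrand is positive at some $\omega$ with $\omega(r)\in\tilde E$. By (iv) there is then an $\omega'\in\tilde\Omega$ with $\omega*\omega'\in\Gamma$, and this path belongs to $\Lambda_s$.

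(3) If (i)--(iv) hold, then $\bP^\mu(\Lambda_{1/n})=1$ for all $n$ by (2), and so $\bP^\mu(\bigcap_n\Lambda_{1/n})=1$. The converse is (1).
\end{proof}

Outer measure is not continuous along decreasing sequences, so the last step needs its measurability hypothesis. The following example shows that the obstacle is real.

\begin{example}\label{EXA}
\emph{Assume the continuum hypothesis. There are a Borel right process on a Polish space and a $U$-negligible set $N\in\cE^u$ such that $E\setminus N$ is quasi-absorbing but $N$ is not quasi-polar.}

\smallskip
\emph{The process.} We use the path process of Brownian motion; cf.\ \cite{DP91}. Let $W$ be the Polish space of continuous functions $w:[0,\infty)\to\mathbb R$ with $w(0)=0$, and write $w^t:=w(\cdot\wedge t)$. Let $E$ be the closed subset
\[
E:=\{(t,w^t):t\geq0,\ w\in W\}
\]
of $[0,\infty)\times W$. Call $t$ the \emph{age} of $(t,w^t)$. The only point of age zero is $o:=(0,0)$.

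For $x=(s,v)\in E$, let $\bQ^x$ be the law on $W$ of $t\mapsto v(t)+B_{(t-s)^+}$, where $B$ is a standard Brownian motion. Let $\bP^x$ be the image of $\bQ^x$ under
\[
\Phi_s:W\to\Omega,\qquad\Phi_s(w)(t):=(s+t,w^{s+t}).
\]
This is the canonical realization of a transition function that preserves $C_b(E)$. It is therefore a Borel right process and satisfies (HD2); see \cite[\S7]{Sh88}.

\smallskip
\emph{Paths to be spared.} Enumerate as $(x_\xi,A_\xi)_{\xi<\omega_1}$ all pairs in which $x_\xi=(s_\xi,v_\xi)\neq o$ and $A_\xi\subset W$ is a Borel set with $\bQ^{x_\xi}(A_\xi)>0$. Choose recursively $b_\xi\in A_\xi$ with $b_\xi^{s_\xi}=v_\xi$ and
\begin{equation}\label{eq:split}
b_\xi^t\neq b_\eta^t\qquad\text{for all }\eta<\xi\text{ and }t>s_\xi .
\end{equation}
This is possible because the countably many events $\{w(q)=b_\eta(q)\}$, with $\eta<\xi$ and $q>s_\xi$ rational, are $\bQ^{x_\xi}$-null. Put
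\[
\Pi:=\{(t,b_\xi^t):\xi<\omega_1,\ t>s_\xi\}.
\]

We claim that for each $w\in W$ there is an $\varepsilon(w)>0$ such that $(t,w^t)\notin\Pi$ for $t\leq\varepsilon(w)$. We may assume that some $(r,w^r)$ lies in $\Pi$. Let $\eta$ be the least index such that $w^r=b_\eta^r$ for some $r>s_\eta$, and take $\varepsilon(w):=s_\eta>0$. Suppose that $w^t=b_\xi^t$ with $s_\xi<t\leq s_\eta$. Then $\xi\neq\eta$, so $\xi>\eta$ by minimality. But $b_\xi^t=w^t=b_\eta^t$, which contradicts \eqref{eq:split}.

\smallskip
\emph{The set $N$.} There is an uncountable $L_0\subset(0,1)$ that is null for every atomless finite Borel measure, for instance a Lusin set \cite[Chapter~20]{Ox80}. The set $L:=\bigcup_nn^{-1}L_0$ is also null for these measures, and it has uncountably many points in each interval $(0,\varepsilon)$. Since $W$ has cardinality $\aleph_1$, we can recursively choose distinct numbers $t(w)\in L\cap(0,\varepsilon(w))$, $w\in W$. Put
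\[
N:=\{o\}\cup\{(t(w),w^{t(w)}):w\in W\}.
\]
By the claim, $N\cap\Pi=\emptyset$.

Let $\mu$ be a finite Borel measure on $E$, and let $C$ be the countable set of atoms of its age distribution. The points of $N$ have distinct ages, so only countably many have their age in $C$. The others have their age in $(L\cup\{0\})\setminus C$, and they form a $\mu$-null set. Hence $N\in\cE^u$. The age distribution of $U^1(x,\cdot)$ has no atoms, so $N$ is $U$-negligible.

\smallskip
\emph{$\tilde E$ is quasi-absorbing.} Let $\mu$ be carried by $\tilde E$ and let $\bP^\mu(\Gamma)>0$. Then $\bP^x(\Gamma)>0$ for some $x=(s,v)\in\tilde E$. The set $\Phi_s^{-1}(\Gamma)$ is universally measurable, so it contains a Borel set $A$ with $\bQ^x(A)>0$. As $x\neq o$, we have $(x,A)=(x_\xi,A_\xi)$ for some $\xi$. The path $\Phi_s(b_\xi)$ belongs to $\Gamma$, starts at $x$, and lies in $\Pi$ at all positive times. Thus $\Gamma$ meets $\tilde\Omega$.

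\smallskip
\emph{$N$ is not quasi-polar.} By right continuity, $\Phi_0(W)$ consists of those $\omega\in\Omega$ whose values at rational times have the form $\omega(q)=(q,w_q)$, with $(w_q)^p=w_p$ for rational $p\leq q$. Hence $\Phi_0(W)\in\cF^u$, and its $\bP^o$-measure is one. Each path $\Phi_0(w)$ is in $N$ at the time $t(w)>0$. So $\{X_t\notin N\text{ for all }t>0\}$ has $\bP^o$-outer measure zero.
\end{example}

\begin{remark}
By Theorem~\ref{THM2}, the restricted resolvent in this example belongs to a right process. The continuum hypothesis is consistent with ZFC if ZFC is consistent. So the implication (i)$\Rightarrow$(iv) of \cite[Theorem~3.4]{LR23}, and with it \cite[Corollary~3.5]{LR23}, is not a theorem of ZFC as stated. The proof there draws quasi-polarity from an assertion about the Ray space quoted from \cite[(39.15)]{Sh88}, whose original formulation we have not examined. The examples in \cite{LR23} do not depend on this implication.
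\end{remark}

\section{Deletion of a negligible set for a semi-Dirichlet form}

Now let $X$ be any right process on a Radon space $E$, with lifetime $\zeta$. Write $T_B:=\inf\{t>0:X_t\in B\}$. We assume the two hypotheses of \cite[\S4]{LR23}.
\begin{itemize}
\item[(H1)] For some $\sigma$-finite measure $\fm$, $(P_t)$ acts on $L^2(E,\fm)$ as a contraction semigroup whose generator satisfies the sector condition.
\item[(H2)] There are increasing compact sets $K_n$ with $\bP^x(\lim_nT_{E\setminus K_n}<\zeta)=0$ for $\fm$-a.e.\ $x$.
\end{itemize}
Let $(\sE,\sF)$ be the associated semi-Dirichlet form. We recall the terminology of \cite{MOR95}. An increasing sequence of closed sets $C_n$ is a \emph{nest} if
\begin{equation}\label{eq:nest}
\bigcup_n\{u\in\sF:u=0\ \fm\text{-a.e.\ off }C_n\}\quad\text{is dense in }\sF .
\end{equation}
A set is \emph{exceptional} if it misses the union of some nest. A function is \emph{quasi-continuous} if its restriction to each member of some nest is continuous. The form is \emph{quasi-regular} if it has the following three properties.
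\begin{itemize}
\item[(Q1)] There is a nest of compact sets.
\item[(Q2)] The elements of a dense subset of $\sF$ have quasi-continuous versions.
\item[(Q3)] Countably many quasi-continuous versions of elements of $\sF$ separate the points outside an exceptional set.
\end{itemize}
Finally, $B\in\cE$ is \emph{$\fm$-inessential} if $\fm(B)=0$ and $\bP^x(T_B<\infty)=0$ for all $x\notin B$.

We use the following known facts. All of them concern the original space $E$ only.
\begin{itemize}
\item[(a)] The form is quasi-regular, and $P_tf$ is quasi-continuous for $t>0$ and bounded Borel $f\geq0$ in $L^2(E,\fm)$ \cite{Fi01}.
\item[(b)] The termwise intersection of two nests is a nest. Exceptional sets are $\fm$-null and are stable under countable unions. A quasi-continuous function that vanishes $\fm$-a.e.\ vanishes outside an exceptional set \cite{MOR95}.
\item[(c)] A Borel set $B$ is exceptional if and only if $\bP^x(T_B<\infty)=0$ for $\fm$-a.e.\ $x$. See \cite{Fi01}, and \cite[\S IV.5]{MR92} for Dirichlet forms.
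\end{itemize}

\begin{theorem}\label{THM4}
Let $N\subset E$ be any $\fm$-null set, and give $\tilde E=E\setminus N$ the subspace topology. The following are equivalent.
\begin{itemize}
\item[(i)] $(\sE,\sF)$ is quasi-regular on $L^2(\tilde E,\fm)$.
\item[(ii)] $N$ is exceptional.
\item[(iii)] $N$ is contained in an $\fm$-inessential set $B\in\cE$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $N$ is $\fm$-null, condition \eqref{eq:nest} is unaffected by adding points of $N$ to the sets $C_n$ or removing such points from them.

(i)$\Rightarrow$(ii). Take a nest of compact sets in $\tilde E$. These sets are closed in $E$, so they form a nest in $E$. Their union misses $N$.

(ii)$\Rightarrow$(i). Intersect a compact nest in $E$ with a nest whose union misses $N$. This gives (Q1) on $\tilde E$. The trace on $\tilde E$ of any nest in $E$ is a nest in $\tilde E$, so (Q2) and (Q3) pass to $\tilde E$ as well.

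(iii)$\Rightarrow$(ii). This follows from (c).

(ii)$\Rightarrow$(iii). Every exceptional set lies in a Borel one, namely the complement of the union of a nest. Let $B_0\supset N$ be Borel and exceptional. Given a Borel exceptional set $B_k$, put $\varphi_k(x):=\bP^x(T_{B_k}<\infty)$. This function is excessive, and by (c) we have $\varphi_k\leq1_Z$ for some Borel $\fm$-null set $Z$. Hence
\[
\varphi_k=\lim_nP_{1/n}\varphi_k\leq\sup_nP_{1/n}1_Z .
\]
Each $P_{1/n}1_Z$ is quasi-continuous by (a) and vanishes $\fm$-a.e. So $\{\varphi_k>0\}$ is exceptional by (b), and we may choose a Borel exceptional set $B_{k+1}\supset B_k\cup\{\varphi_k>0\}$. The union $B:=\bigcup_kB_k$ is Borel and $\fm$-null. For $x\notin B$ we have $\bP^x(T_B<\infty)\leq\sum_k\varphi_k(x)=0$.
\end{proof}

\appendix

\section{Conventions on right processes}\label{APP}

We follow \cite{Sh88}. A \emph{Radon space} $E$ is a topological space homeomorphic to a universally measurable subset of a compact metric space. Its Borel and universally measurable $\sigma$-algebras are $\cE$ and $\cE^u$. The prefixes $b$ and $p$ denote bounded and $[0,\infty]$-valued measurable functions. A probability measure and its expectation share the same symbol.

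A Markov transition function $(P_t)$ on $(E,\cE^u)$ is \emph{normal} if $P_0$ is the identity. It satisfies (HD1) if, for each initial law, there is a Markov process with this transition function whose paths are all right continuous. A \emph{realization} is a right continuous process $(X_t)$ with shifts $(\theta_t)$ and laws $\bP^x$, under which it starts at $x$ and is Markov with transition function $(P_t)$. We put $\bP^\mu:=\int\mu(dx)\bP^x$, and ``a.s.'' means $\bP^\mu$-a.s.\ for every law $\mu$.

A normal transition function satisfying (HD1) has a \emph{canonical} realization. In it, $\Omega$ is the set of all right continuous paths, $X_t$ is the coordinate map, and $\cF^u$, $\cF^u_t$ are generated by the coordinates as maps into $(E,\cE^u)$.

The resolvent is $U^\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$. A function $f\in p\cE^u$ is \emph{$\alpha$-excessive} if $e^{-\alpha t}P_tf\uparrow f$ as $t\downarrow0$. Equivalently,
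\begin{equation}\label{eq:exc}
\beta U^{\alpha+\beta}f\leq f\ \text{ for all }\beta>0,\qquad
\lim_{\beta\to\infty}\beta U^{\alpha+\beta}f=f .
\end{equation}
The \emph{fine topology} is generated by the $\alpha$-excessive functions, $\alpha>0$. A realization satisfies (HD2) if $t\mapsto f(X_t)$ is a.s.\ right continuous for every such function $f$. With its augmented natural filtration it is then a \emph{right process}, and $(P_t)$ is a \emph{right semigroup}. A sub-Markovian transition function is treated by adjoining an isolated cemetery point, whose hitting time is the lifetime.

\end{document}
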